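\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{basic}{Basic Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\GhC}{\mathbb{G}_h}
\newcommand{\KhC}{\mathbb{K}_h}
\newcommand{\wXi}{\widetilde{\Xi}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

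\begin{document}

\title[Extension of orbit maps to the Matsuki crown]{Extension of orbit maps to the Matsuki crown of a real bounded symmetric domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be a real bounded symmetric domain and $G_c$ the associated split-Hermitian group. \'Olafsson and Stanton showed that the orbit map of a $K$-finite vector in an irreducible Banach representation of $G$ extends analytically to the Matsuki crown in $G_c$. We give a short proof by constructing an equivariant analytic retraction of the crown onto $G$. It needs no holomorphic extension theorem and no case distinction, and it applies to every analytic vector. The same computation identifies the crown of $G/K$ with $G/K\times G/K$ and recovers its relation to the complex crown.
\end{abstract}

\keywords{Real bounded symmetric domains, crown, analytic vectors, extension of representations}
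\subjclass[2020]{Primary 22E46, 32M15; Secondary 53C35}
\maketitle

\section*{Introduction}

\noindent
It goes back to Harish-Chandra \cite{HC53} that the orbit map $g\mapsto\pi(g)v$ of a $K$-finite vector in an admissible representation of $G$ is real analytic. Kr\"otz and Stanton \cite{KS04} continued it holomorphically to the domain of Akhiezer and Gindikin \cite{AG90}, now called the crown. If $G/K$ is a real form of a Hermitian symmetric space $G_h/K_h$, then $G/K$ also has a split-complexification $G_c/L_c$, and a construction of Matsuki \cite{Ma03} provides a crown
\begin{equation}\tag{a}
U=G\exp(\Omega_M)(L_c)_0\subset G_c .
\end{equation}
The concluding theorem of \'Olafsson and Stanton \cite[Thm.~7.11]{OS} says that the orbit map of a $K$-finite vector in an irreducible Banach representation of $G$ has an analytic extension to $U$.\footnote{Numbered references to \cite{OS} are to the arXiv version.} Our purpose is to give a simpler proof.

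The argument in \cite{OS} starts from the complex Iwasawa inclusion
\begin{equation}\tag{b}
G_h\exp(i\Omega_h)\KhC\subset\mathbb{N}_h\mathbb{A}_h\KhC ,
\end{equation}
which is itself a substantial theorem, see \cite{KS04,Ma03}. The set $U$ is placed inside the left hand side by means of strongly orthogonal roots, with two cases according to the ranks of $G/K$ and $G_h/K_h$. One then restricts the Iwasawa projections to $U$ and repeats the proof of \cite[Thm.~3.1]{KS04}, which uses Casselman's subrepresentation theorem and the Casselman--Wallach globalization theorem.

None of this is needed. The group $L_c$ is the Levi factor of two opposite parabolic subgroups of $G_c$. If $P_\pm$ are their identity components, then a tangent space computation gives
\begin{equation}\tag{c}
U\subset GP_\pm .
\end{equation}
Since $G\cap P_\pm=K$ is maximal compact in $P_\pm$, the open set $GP_\pm$ is the product of $G$ and a cell. With $\rho_\pm$ the projection to $G$, either of the maps
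\begin{equation}\tag{d}
F_\pm(x)=\pi(\rho_\pm(x))v
\end{equation}
is an analytic extension of the orbit map. The only thing used about $v$ is that it is an analytic vector, and that is also necessary.

Real analytic extensions from $G$ to $U$ are not unique, and (d) differs from the one constructed in \cite{OS}. Our choice is the one suited to the split-complex structure. We show that
\begin{equation}\tag{e}
U=GP_+\cap GP_-\qquad\text{and}\qquad U/(L_c)_0\simeq G/K\times G/K,
\end{equation}
so that for $K$-fixed $v$ the pair $(F_-,F_+)$ is the unique split-holomorphic extension.

The geometric ingredients have a history. The open orbit of $G$ in the flag manifold is the usual realization of $G/K$ as a real bounded domain \cite[Ch.~5]{HO97}. The inclusion (c) can be deduced from the main theorem of \cite{Ma03} by exchanging the two associated subgroups, as in \cite[\S1.3]{Ma03}. We prove it directly; related eigenvalue computations appear in \cite[Lem.~2]{Ma03} and in the study of polar maps in \cite{NO}. The embedding of $G_c/L_c$ in a product of flag manifolds is due to Kaneyuki \cite{K87}, and (e) is the real version of the known description of the crown of a Hermitian symmetric space \cite{BHH03,KS05}; compare formula (f$'$) in the introduction of \cite{OS}. A description of the Matsuki crown by real tube domains is given in \cite{MNO}. We are not aware of an earlier use of $\rho_\pm$ to extend orbit maps.

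In \S1 we fix notation and recall standard facts. The whole proof of the extension theorem is in \S2. In \S3, which that proof does not use, we establish (e) and deduce the comparison of crowns in \cite[Thm.~7.9]{OS}.

\section{Real Bounded Symmetric Domains}

\noindent
The structure theory used here can be found in \cite{He78} and \cite[Ch.~VII]{Kn02}. Analytic always means real analytic.

\subsection{Notation}\label{ss:not}\hfill

Let $G_c$ be a connected semisimple Lie group with finite center, $\theta_c$ a Cartan involution, and $\fg_c=\fk_c\oplus\fs_c$ the Cartan decomposition. Let $H_0\in\fs_c$ be such that $\ad H_0$ has eigenvalues $0,\pm1$, and denote the eigenspaces by $\fl_c,\fn_\pm$. Then $\theta_c$ preserves $\fl_c$ and exchanges $\fn_+$ with $\fn_-$, so $\fg_c$ is the direct sum of
\begin{align*}
\fk&=\fl_c\cap\fk_c, & \fq_k&=(\fn_+\oplus\fn_-)\cap\fk_c,\\
\fq_p&=\fl_c\cap\fs_c, & \fp&=(\fn_+\oplus\fn_-)\cap\fs_c .
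\end{align*}
The subalgebra $\fg=\fk\oplus\fp$ is the fixed algebra of the involution $\tau=\theta_c\circ e^{\pi i\ad H_0}$. Let $G,K,L,N_\pm$ be the analytic subgroups for $\fg,\fk,\fl_c,\fn_\pm$. They are closed, $K$ is compact, and $L$ is the identity component of $L_c=Z_{G_c}(H_0)$.

The setting of \cite{OS} is of this form. There $G_h/K_h$ is a Hermitian symmetric space of noncompact type, with Cartan involution $\theta_h$, Cartan decomposition $\fg_h=\fk_h\oplus\fp_h$, and complex structure $\ad Z_h$ for a central $Z_h\in\fk_h$. The group $G_h$ is a real form, with conjugation $\sigma_h$, of a simply connected complex group $\GhC$. One is given an involution $\tau$ of $G_h$ commuting with $\theta_h$ such that $\tau Z_h=-Z_h$. Extend $\tau$ and $\theta_h$ holomorphically to $\GhC$ and put
\[\eta=\sigma_h\tau,\qquad G_c=\GhC^{\eta},\qquad \theta_c=\tau\theta_h|_{G_c},\qquad H_0=-iZ_h .\]
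As $\theta_h=e^{\pi i\ad H_0}$, the two meanings of $\tau$ agree, and $G=(G_h^\tau)_0$, $K=G\cap K_h$.

\subsection{Essential Structure Theory}\hfill

Put $P_\pm=LN_\pm$, a closed subgroup with Lie algebra $\fl_c\oplus\fn_\pm$. Put $S_\pm=\exp(\fq_p)N_\pm$, a submanifold stable under conjugation by $K$. By the Cartan decompositions of $G$ and $L$, multiplication gives analytic diffeomorphisms
\begin{equation}\label{eq:cartan}
\exp(\fp)\times K\to G\qquad\text{and}\qquad K\times S_\pm\to P_\pm .
\end{equation}
The spaces $\fp$ and $\fq_k$ consist of the vectors $Z-\theta_cZ$, resp.\ $Z+\theta_cZ$, with $Z\in\fn_\mp$. Hence
\begin{equation}\label{eq:compl}
\fg_c=\fp\oplus(\fl_c\oplus\fn_\pm)=\fq_k\oplus(\fl_c\oplus\fn_\pm).
\end{equation}
The grading and $[\fk_c,\fs_c]\subset\fs_c$ show that for $Y\in\fq_k$ the operator $\ad Y$ maps $\fp$ to $\fq_p$ and $\fq_p$ to $\fp$. Separating even and odd powers, we see that $\cosh(\ad Y)$ preserves $\fp$ and
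\begin{equation}\label{eq:cosh}
e^{-\ad Y}X\equiv\cosh(\ad Y)X \pmod{\fl_c},\qquad X\in\fp,\ Y\in\fq_k .
\end{equation}

Define
\[\omega=\{Y\in\fq_k\mid \text{all eigenvalues of $\ad Y|_{\fs_c}$ have modulus}<\pi/2\}.\]
The operator $\ad Y|_{\fs_c}$ is skew-symmetric, and $[Y,H_0]\neq0$ if $Y\ne0$. So $\omega$ is an open ball for a norm on $\fq_k$. If $\ft$ is maximal abelian in $\fq_k$, Matsuki's polyhedron is by definition $\Omega_M=\omega\cap\ft$, and his crowns are
\[\wXi_M=G\exp(\Omega_M)L_c\qquad\text{and}\qquad\Xi_M=\wXi_M/L_c .\]
Since $\fq_k=\Ad(K)\ft$, the set (a), denoted $(\wXi_M)_0$ in \cite{OS}, is
\[U=G\exp(\Omega_M)L=G\exp(\omega)L .\]

\subsection{Analytic vectors}\label{ss:an}\hfill

A Banach representation $(\pi,E)$ of $G$ is assumed strongly continuous. A vector is \emph{analytic} if its orbit map $G\to E$ is analytic, and $\pi$ is \emph{admissible} if its $K$-isotypic subspaces are finite dimensional. Irreducible representations are understood to be admissible. This convention is implicit in \cite{KS04,OS}, where the subrepresentation theorem is applied to the $K$-finite vectors, and it is automatic for unitary representations.

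\begin{proposition}[Harish-Chandra]\label{pr:HC}
Every $K$-finite vector $v$ of an admissible Banach representation of $G$ is analytic.
\end{proposition}

\begin{proof}
We recall the usual argument, because $G$ may have a noncompact center. We may assume that $v$ lies in one isotypic subspace $W$. The smooth vectors in $W$ are dense in $W$, hence fill it. Let $\Delta=\sum X_j^2$, where $(X_j)$ is an orthonormal basis of $\fg$ for a $K$-invariant inner product. Then $\Delta$ preserves $W$, so $q(\Delta)v=0$ for a nonconstant polynomial $q$. As $q(\Delta)$ is an analytic elliptic operator on $G$, the function $\lambda(\pi(g)v)$ is analytic for each $\lambda\in E^*$. In a Banach space, weak analyticity implies analyticity \cite[\S4.4.5]{Wa72}.
\end{proof}

\section{Analytic extension of orbit maps from $G$ to $G_c$}

\noindent
We construct the retraction, check that it is defined on $U$, and compose it with the orbit map.

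\begin{lemma}\label{le:retr}
We have $G\cap L_cN_\pm=K$. The set $GP_\pm$ is open in $G_c$, and multiplication $G\times S_\pm\to GP_\pm$ is an analytic diffeomorphism.
\end{lemma}

\begin{proof}
Let $X=Z-\theta_cZ\in\fp$ with $Z\in\fn_\mp$, and suppose $\exp X\in L_cN_\pm$. Then $e^{\ad X}$ preserves $\fl_c\oplus\fn_\pm$, and so does $\ad X$, since it is diagonalizable over $\R$. But the $\fn_\mp$-component of $[H_0,X]$ is $Z$. Thus $X=0$, and $G=\exp(\fp)K$ gives the first claim.

It follows that $G/K\to G_c/P_\pm$ is injective. By \eqref{eq:compl} and equivariance it is a local analytic diffeomorphism. Hence multiplication maps $\exp(\fp)\times P_\pm$ by an analytic diffeomorphism onto the open set $GP_\pm$. Now apply \eqref{eq:cartan}.
\end{proof}

Define $\rho_\pm:GP_\pm\to G$ by $\rho_\pm(gs)=g$ for $g\in G$ and $s\in S_\pm$. This map is analytic and is the identity on $G$. As $K$ normalizes $S_\pm$, we have $\rho_\pm(gxk)=g\rho_\pm(x)k$ for $g\in G$ and $k\in K$.

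\begin{lemma}\label{le:incl}
$U\subset GP_\pm$.
\end{lemma}

\begin{proof}
Let $Y\in\omega$. The eigenvalues of $\cosh(\ad Y)$ on $\fs_c$ have the form $\cos t$ with $-\pi/2<t<\pi/2$, so $\cosh(\ad Y)\fp=\fp$. By \eqref{eq:cosh} and \eqref{eq:compl},
\[\Ad(\exp Y)^{-1}\fg+(\fl_c\oplus\fn_\pm)=\fg_c .\]
Therefore the double coset $G\exp(Y)P_\pm$ is open. The connected set $\exp\omega$ is thus covered by open double cosets. Distinct double cosets are disjoint, so $\exp\omega$ lies in the one containing $e$.
\end{proof}

\begin{theorem}\label{th:main}
Let $(\pi,E)$ be an irreducible Banach representation of $G$ and $v\in E$ a $K$-finite vector or, more generally, let $v$ be an analytic vector in any Banach representation. Then $g\mapsto\pi(g)v$ extends to an analytic $E$-valued map $F_\pm$ on the open set $GP_\pm$, which contains $G\exp(\Omega_M)(L_c)_0$. Moreover $F_\pm(gx)=\pi(g)F_\pm(x)$ for $g\in G$.
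\end{theorem}

\begin{proof}
The orbit map is analytic on $G$, by Proposition \ref{pr:HC} or by hypothesis. Put $F_\pm(x)=\pi(\rho_\pm(x))v$ and use Lemmas \ref{le:retr} and \ref{le:incl}.
\end{proof}

Conversely, an orbit map with an analytic extension is analytic on $G$. So, whatever convention is adopted about admissibility, Theorem \ref{th:main} covers every vector for which the conclusion can hold.

\begin{remark}\label{re:comp}
Let $f$ run through representatives of $L_c/L$, including $e$. The open sets $GP_\pm f$ are pairwise disjoint, because $G\cap L_cN_\pm=K\subset L$. Setting $\rho_\pm(xf)=\rho_\pm(x)$ extends the retraction, and with it $F_\pm$, to a neighborhood of all of $\wXi_M$. The retraction $x\mapsto\rho_\pm(x^{-1})^{-1}$ does the same for $L_c\exp(\Omega_M)G$, the set used for matrix coefficients in the introduction of \cite{OS}.
\end{remark}

\begin{basic} $\mathrm{SU}(1,1)$\hfill

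Here $G_c=\mathrm{SL}(2,\R)$, $H_0=\frac12\mathrm{diag}(1,-1)$, and $K$ is trivial. The group $G$ and the set $\exp\omega$ consist of the matrices
\[g_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\quad t\in\R,
\qquad
u_s=\begin{pmatrix}\cos s&\sin s\\ -\sin s&\cos s\end{pmatrix},\quad |s|<\frac\pi4 .\]
For $x=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ the coset $xP_-$ corresponds to the ray through the second column. Hence $GP_-=\{|b|<d\}$, and $\rho_-(x)=g_t$ with $\tanh t=b/d$. In the same way $GP_+=\{|c|<a\}$. The character $g_t\mapsto e^{\mu t}$ has the extensions
\[F_-(x)=\Big(\frac{d+b}{d-b}\Big)^{\mu/2},\qquad F_+(x)=\Big(\frac{a+c}{a-c}\Big)^{\mu/2}.\]
At $x=g_tu_s$ the variable $t$ is shifted by $\pm\operatorname{artanh}(\tan s)$. For the extension in \cite[Rem.~7.12]{OS} the shift is $-\frac12\log\cos2s$.
\end{basic}

\section{Finer Structure of the Crown}

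\noindent
We now show that Lemma \ref{le:incl} is sharp. This will characterize $F_\pm$ and relate $\Xi_M$ to the complex crown.

\subsection{The crown as a product}\hfill

Let $o=eP_-\in G_c/P_-$ and $\cD=G\cdot o\simeq G/K$. For $Y\in\fq_k$ put $\Phi(Y)=\exp(Y)\cdot o$.

\begin{lemma}\label{le:Phi}
$\Phi(\partial\omega)$ does not meet $\cD$, and $\Phi:\omega\to\cD$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $Y\in\partial\omega$. Then $(\ad Y)^2$ has the eigenvalue $-\pi^2/4$ on $\fp$ or on $\fq_p$. Applying $\ad Y$ if necessary, we find an eigenvector $X\in\fp$. Then $\cosh(\ad Y)X=0$, so by \eqref{eq:cosh} the closed noncompact group $\exp\R X$ fixes $\Phi(Y)$. Points of $\cD$ have compact stabilizers in $G$, hence $\Phi(Y)\notin\cD$. As $\overline\omega$ is compact, $\Phi:\omega\to\cD$ is proper.

Let $Y\in\omega$. Odd powers of $\ad Y$ map $\fq_k$ into $\fk$. So, after translation by $\exp(-Y)$, the differential of $\Phi$ at $Y$ sends $Z\in\fq_k$ to
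\[\frac{1-e^{-\ad Y}}{\ad Y}Z\equiv\frac{\sinh(\ad Y)}{\ad Y}Z\pmod{\fl_c\oplus\fn_-}.\]
As in \cite[Lem.~1]{Ma03}, an eigenvalue of $\ad Y$ on $[\fs_c,\fs_c]$ is a sum of two eigenvalues on $\fs_c$, so its modulus is less than $\pi$. Since $\fq_k=[H_0,\fp]\subset[\fs_c,\fs_c]$, the operator $\sinh(\ad Y)/\ad Y$ is invertible on $\fq_k$. By \eqref{eq:compl}, $\Phi:\omega\to\cD$ is a local diffeomorphism. Being proper, it is a covering, and $\cD\simeq\fp$ is simply connected.
\end{proof}

\begin{theorem}\label{th:prod}
We have $U=GP_+\cap GP_-$. Every point of $U/L$ is $\exp X\exp Y\,L$ for unique $X\in\fp$ and $Y\in\omega$, and
\[\Psi:U/L\to G/K\times G/K,\qquad xL\mapsto(\rho_-(x)K,\rho_+(x)K),\]
is a $G$-equivariant analytic diffeomorphism.
\end{theorem}

\begin{proof}
Let $V=GP_+\cap GP_-$. As $P_+\cap P_-=L$ and the dimensions agree, $G_c/L\to G_c/P_-\times G_c/P_+$ is an open analytic embedding. Its restriction to $V/L$ is given by the formula for $\Psi$.

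By Lemma \ref{le:Phi}, the relation $\exp Y\in\exp(X')P_-$ defines a bijection $Y\mapsto X'$ from $\omega$ to $\fp$. Applying $\theta_c$ gives $\exp Y\in\exp(-X')P_+$. Hence
\[\Psi(\exp X\exp Y\,L)=\big(\exp X\exp(X')K,\ \exp X\exp(-X')K\big).\]
Each pair of points of $G/K$ has this form for exactly one $(X,X')\in\fp\times\fp$, with $\exp(X)K$ the midpoint of the unique geodesic segment joining them. So the composite $\fp\times\omega\to V/L\to G/K\times G/K$ is bijective. The second map is injective, hence both are bijective, and $V=U$.
\end{proof}

In particular $U$ is open. By Remark \ref{re:comp} it is the identity component of $\wXi_M$, and $U/L\simeq\Xi_M$.

The split-complex structure of $G_c/L$ is given by $\ad H_0$ on $\fn_+\oplus\fn_-$. Identify the split-complexification of $E$ with $E\oplus E$, containing $E$ as the diagonal. A smooth map $(f_-,f_+):U/L\to E\oplus E$ is then split-holomorphic exactly when $f_\pm$, viewed on $U$, is annihilated by the left invariant vector fields from $\fn_\pm$.

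\begin{corollary}
Let $v$ be an analytic vector. Then $F_\pm$ is the only smooth map $U\to E$ that is annihilated by $\fn_\pm$ and takes the value $\pi(g)v$ on $g\exp\fq_p$ for all $g\in G$. If $v$ is $K$-fixed, $(F_-,F_+)$ is the unique split-holomorphic extension of $gK\mapsto\pi(g)v$ to $\Xi_M$.
\end{corollary}

\begin{proof}
By construction $F_\pm$ has these properties, and it is right $L$-invariant if $v$ is $K$-fixed. The sets $yN_\pm\cap U$ with $y\in G\exp\fq_p$ cover $U$. Each contains $y$ and is connected, because $\Psi$ maps it diffeomorphically onto a fiber of one of the projections of $G/K\times G/K$. A map annihilated by $\fn_\pm$ is constant on each of them, which gives uniqueness.
\end{proof}

\subsection{Relation to the complex crown}\hfill

We return to the Hermitian setting of \S\ref{ss:not}. Let $\KhC\subset\GhC$ be the complexification of $K_h$, let $x_o=e\KhC$, and view $G_c/L_c$ as the orbit $G_c\cdot x_o$. For $\fa_h$ maximal abelian in $\fp_h$, let $\Omega_h\subset\fa_h$ be the set where all restricted roots of $\fg_h$ have modulus less than $\pi/2$. The crown $\Xi_h=G_h\exp(i\Omega_h)\cdot x_o$ does not depend on $\fa_h$. Define $\Omega\subset\fa\subset\fp$ and $\Xi=G\exp(i\Omega)\cdot x_o$ in the same way from $\fg$.

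For the last assertion below, and only there, we use Moore's theorem \cite{Mo64}: $\fa_h^*$ has a basis of roots $\beta_j$ such that every root has the form $\pm\beta_j$, $\pm\frac12\beta_j$ or $\frac12(\pm\beta_j\pm\beta_k)$.

\begin{theorem}[cf.\ {\cite[Thm.~7.9]{OS}}]\hfill
\begin{enumerate}
\item $\Xi_h^\eta=\Xi_M$. If $\fa_h\supset i\ft$, then $\Omega_M=\ft\cap i\Omega_h$.
\item Let $\fa_h\supset\fa$ be $\tau$-stable. Then $\Xi_h^\tau=G\exp(i(\Omega_h\cap\fa))\cdot x_o$. If $\beta_j\circ\tau\neq\beta_j$ for all $j$ (the case $r=r_h/2$ of \cite{OS}), then $\Omega_h\cap\fa=\Omega$ and $\Xi_h^\tau=\Xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple $(\GhC,\theta_h\sigma_h,H_0)$ also satisfies the assumptions of \S\ref{ss:not}. For it, $G,L,\fp,\fq_k,\fs_c$ become $G_h,\KhC,\fp_h,i\fp_h,\fp_h\oplus i\fk_h$. The last of these is a real form of the vector space $\fg_h^\C$, so $\omega$ becomes $\omega_h=\Ad(K_h)i\Omega_h$. By Theorem \ref{th:prod}, each point of $\Xi_h$ is $\exp X\exp Y\cdot x_o$ for unique $X\in\fp_h$ and $Y\in\omega_h$. Both $\eta$ and $\tau$ preserve $\fp_h$, $\omega_h$ and $\KhC$, so they fix the point exactly when they fix $X$ and $Y$. Thus
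\[\Xi_h^\eta=\exp(\fp)\exp(\omega_h\cap\fq_k)\cdot x_o,\qquad
\Xi_h^\tau=\exp(\fp)\exp(\omega_h\cap i\fp)\cdot x_o .\]

For (1) it remains to see that $\omega_h\cap\fq_k=\omega$. The inclusion $\subset$ holds because $\fs_c\subset\fp_h\oplus i\fk_h$. If $Y\in\omega$, then
\[\exp([0,1]Y)\subset GP_-\subset G_h\KhC\exp(\fn_-^\C).\]
By Lemma \ref{le:Phi} for $\GhC$, the segment $[0,1]Y$ misses $\partial\omega_h$. Hence $Y\in\omega_h$.

The first claim in (2) follows from $\fp=\Ad(K)\fa$. Clearly $\Omega_h\cap\fa\subset\Omega$. For the converse we argue as in \cite{OS}. If $Z\neq0$ is a root vector for $\beta_j\ne\beta_j\circ\tau$, then $Z+\tau Z$ is a nonzero vector of weight $\beta_j|_\fa$ in $\fg$. So $|\beta_j|<\pi/2$ on $\Omega$ for all $j$, and Moore's theorem gives $\Omega\subset\Omega_h$.
\end{proof}

\end{document}
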